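# Short proofs of the spine decomposition and the $L\log L$ criterion for non-local superprocesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spine decomposition of Ren, Song and Yang for superprocesses with non-local branching. The multi-time Laplace functionals of the two processes to be identified are governed by the same linear equation. We then derive their $L\log L$ criterion, without the spine, from one scalar identity. Both proofs need fewer hypotheses than the originals. We also give the exact condition for the martingale limit to vanish in the critical and subcritical cases.

## 1. Previous work and what is new

Spine decompositions of superprocesses go back to Evans [E]. For local branching they were developed in [EK, LRS, KLMR], and for multitype processes in [KP, CRS]. Ren, Song and Yang [RSY] proved the decomposition for non-local branching (their Theorem 4.6, in the arXiv numbering). They deduced an $L\log L$ criterion (their Theorems 5.1 and 6.2).

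The closest later works known to me are the following.

- Ren, Song and Sun [RSS] obtain the decomposition by size-biasing a Poisson measure of excursions. They assume local branching and $\mathbf P_{\delta_x}(X_t=0)>0$.
- Cardona-Tobón, Kyprianou and Martín-Chávez [CKM] extend the decomposition to more general non-local kernels, keeping hypothesis (A0) below. I have not seen the appendix containing their proof, so my step-by-step comparison is with [RSY].
- Ren, Song and Zhang [RSZ] reprove the $L\log L$ criterion through backward iterates and Seneta–Heyde norming. They assume local branching, intrinsic ultracontractivity and a uniform extinction condition.

**The decomposition (Theorem A).** The proof in [RSY] has four stages:

1. It constructs the martingale using Fukushima's decomposition, Itô's formula and a conservativeness theorem for transformed symmetric processes.
2. It identifies the semigroup of the spine, which gives non-explosion.
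3. It matches one-time marginals in three lemmas.
4. It passes to the law of the process using the joint Markov property of spine and population and an intertwining criterion for Markov functions.

Here stage 1 takes a few lines of semigroup theory. Stages 2–4 are replaced by one comparison of two solutions of a linear equation. We need no joint Markov property, no intertwining and no Poisson representation of $X$. Non-explosion is a by-product.

Differentiating the log-Laplace equation and splitting at the first revival both occur, for a single time, in [RSY]. Working directly with finite-dimensional laws follows [RSS]. The simplification is that these devices together already prove the whole theorem. Section 6 also removes (A0).

**The criterion (Theorem B).** The proof in [RSY] uses the decomposition, first and second moment formulas for revivals, Borel–Cantelli arguments and ergodicity. We use none of these. We integrate the log-Laplace equation against the left eigenmeasure, as in the analytic tradition of [AH, RSZ], and arrive at the integral test for one-type processes (cf. [G]). Assumptions 0, 3(i) and 3(ii) of [RSY] are not needed, nor is their unbounded-support condition in the critical case.

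One assertion, Theorem 5.1(ii) of [RSY], overlooks a deterministic exception. We prove its exact corrected form.

## 2. Setting and statements

The setting is that of [RSY], with $\lambda=-\lambda_1$. Let $E$ be a locally compact separable metric space and $m$ a $\sigma$-finite measure of full support. Let $(\xi,\Pi_x)$ be an $m$-symmetric Hunt process with lifetime $\zeta$, semigroup $S_t$, transition densities with respect to $m$, and regular Dirichlet form $(\mathcal E,\mathcal F)$.

Functions vanish at the cemetery, and elements of $\mathcal F$ are taken quasi-continuous. We write $\mu(f)=\int f\,d\mu$ and $(f,g)=m(fg)$. A function $u_t(x)$ is *locally bounded* if it is bounded on each $[0,T]\times E$.

Suppressing the variable $x$, the branching mechanism is
$$
\psi(f)=af+bf^2+\int\ell(\theta f)\,\Pi^L(d\theta)-c\,\pi f-\int(1-e^{-\theta\pi f})\,\Pi^{NL}(d\theta),
$$
where $\ell(y)=e^{-y}-1+y$. The functions $a$, $b\ge0$ and $c\ge0$ are bounded, and $\pi$ is a probability kernel on $E$. The kernels $(\theta\wedge\theta^2)\Pi^L(x,d\theta)$ and $\theta\Pi^{NL}(x,d\theta)$ from $E$ to $(0,\infty)$ are bounded.

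Write $(S*p)_t=\int_0^tS_{t-s}p_s\,ds$. The superprocess $(X,\mathbf P_\mu)$ is the right-continuous Markov process on finite measures with $\mathbf P_\mu e^{-X_t(f)}=e^{-\mu(V_tf)}$ for bounded $f\ge0$. Here $Vf$ is the non-negative locally bounded solution of
$$
Vf=Sf-S*\psi(Vf).\tag{1}
$$
Put $\gamma=c+\int\theta\,\Pi^{NL}(d\theta)$. Then $\psi=R-B$, where
$$
Bf=\gamma\,\pi f-af,\qquad R(f)=bf^2+\int\ell(\theta f)\,\Pi^L(d\theta)+\int\ell(\theta\pi f)\,\Pi^{NL}(d\theta).
$$
The operator $R$ is non-negative and increasing.

Let $E_0$ be the set of $x$ such that $d_t(x):=\lim_{n\to\infty}V_tn(x)/n$ vanishes for all $t>0$. For $x\in E_0$ there is a Kuznetsov measure $\mathbb N_x$ on paths $\omega$ [Li, §8.4]. At positive times it is Markov with the transitions of $X$, and $\mathbb N_x(1-e^{-\omega_t(f)})=V_tf(x)$. Set $\mathbb N_x=0$ off $E_0$.

Assumptions 0–2 of [RSY] are as follows.

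**(A0)** $\{b>0\}\subset E_0$.

**(A1)** The measure $\kappa=\int m(dx)\gamma(x)\pi(x,\cdot)$ is in the Kato class of $\xi$.

**(A2)** There are $\lambda\in\mathbb R$ and strictly positive $h,\hat h\in\mathcal F$, with $h$ bounded and continuous and $(h,h)=(h,\hat h)=1$, such that for all $v\in\mathcal F$,
$$
\mathcal E(h,v)=(Bh-\lambda h,v),\qquad \mathcal E(v,\hat h)=(Bv-\lambda v,\hat h).
$$

We assume (A1) and (A2) throughout, and put
$$
\nu=\hat h\,m,\qquad q=\gamma\,\pi h/h,\qquad W_t=e^{-\lambda t}X_t(h).
$$
Lemma 1 below shows that $W_t$ is a martingale. Let $W$ be its limit. For $\mu\ne0$, let $\mathbf Q_\mu$ have density $W_t/\mu(h)$ with respect to $\mathbf P_\mu$ on $\sigma(X_s:s\le t)$.

### The spine

Let $\Pi^h_x$ be the transform of $\Pi_x$ by the multiplicative functional
$$
H_t=\frac{h(\xi_t)}{h(\xi_0)}\exp\Big(-\int_0^t(\lambda+a-q)(\xi_s)\,ds\Big)1_{\{t<\zeta\}}.\tag{2}
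$$
The spine $Y$ follows $\Pi^h$ and is killed at rate $q$. When so killed at $x$, it is revived at a point with law $h(y)\pi(x,dy)/\pi h(x)$ and starts afresh. We do not assume that its total lifetime is infinite. After that lifetime it stays at the cemetery.

Given the spine and its revival times, paths immigrate independently in two ways.

- They arrive as a Poisson measure of intensity $ds\,\mathbb K_{Y_s}(d\omega)$, where
$$\mathbb K_x=2b(x)\mathbb N_x+\int\theta\,\Pi^L(x,d\theta)\,\mathbf P_{\theta\delta_x}.$$
The two terms are the continuous and discontinuous immigration of [RSY].
- At each revival time $\tau$, one path arrives with law $\mathbb J_{Y_{\tau-}}$, where
$$\gamma(x)\mathbb J_x=c(x)\mathbf P_0+\int\theta\,\Pi^{NL}(x,d\theta)\,\mathbf P_{\theta\pi(x,\cdot)}.$$

Let $I_t=\sum\omega_{t-s}$, summed over the immigrants $(s,\omega)$ with $s\le t$. Write $\mathbb P_x$ for the law of this system when $Y_0=x$. Under $\mathbb P_\mu$, let $Y_0$ have law $h\mu/\mu(h)$, and put $\Gamma=X+I$, where $X$ is independent of $(Y,I)$ and has law $\mathbf P_\mu$.

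**Theorem A.** *Assume (A0)–(A2) and let $\mu\neq0$. The spine has infinite lifetime, and $(\Gamma,\mathbb P_\mu)$ is a Markov process with the same law as $(X,\mathbf Q_\mu)$. More precisely, for every measurable functional $\Phi\ge0$ of the path on $[0,t]$ and every measurable $0\le g\le1$,*
$$
\mathbb P_\mu[\Phi(\Gamma)g(Y_t)]=\frac{e^{-\lambda t}}{\mu(h)}\,\mathbf P_\mu[\Phi(X)X_t(gh)].\tag{3}
$$

### The criterion

Let $M_tf(x)=\mathbf P_{\delta_x}X_t(f)$ be the mean semigroup. Define a measure $\Lambda$ on $(0,\infty)$ by
$$
\Lambda(\varphi)=\nu\Big(\int\varphi(\theta h)\,\Pi^L(d\theta)+\int\varphi(\theta\pi h)\,\Pi^{NL}(d\theta)\Big).
$$
The $L\log L$ condition of [RSY] is
$$
\int y\log^+y\ \Lambda(dy)<\infty.\tag{L}
$$
The following two hypotheses are used only where stated.

**(A3)** $q$ is bounded.

**(A4)** There are $\varepsilon_t\to0$ such that $|e^{-\lambda t}M_tf-\nu(f)h|\le\varepsilon_t\nu(f)h$ for all large $t$ and all $0\le f\le h$.

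Hypothesis (A3) follows from Assumption 3(iii) of [RSY]. By (3), the spine has semigroup $g\mapsto e^{-\lambda t}M_t(gh)/h$. So (A4) is their Assumption 4, that the density of the spine with respect to $h\nu$ tends uniformly to $1$.

Finally, let $D=\{R(h)>0\}$. This is the set where at least one of $b$, $\Pi^L$, $\Pi^{NL}$ is non-zero. Say that $W$ *vanishes* if $\mathbf P_\mu(W=0)=1$ for all $\mu$.

**Theorem B.** *Assume (A1) and (A2).*

1. *If $\lambda>0$ and (L) holds, then $W_t\to W$ in $L^1(\mathbf P_\mu)$ for every $\mu$. In particular, $\mathbf P_\mu(W>0)>0$ for $\mu\ne0$.*
2. *If $\lambda>0$, (A3) and (A4) hold, and (L) fails, then $W$ vanishes.*
3. *If $\lambda\le0$, (A4) holds and $m(D)>0$, then $W$ vanishes.*
4. *If $\lambda\le0$, then $W$ vanishes if and only if there is no $x$ for which $X$ is deterministic under $\mathbf P_{\delta_x}$.*

Part 1 contains Theorem 5.1(i) of [RSY]. Parts 2 and 3 contain their Theorem 6.2, because the failure of (L) and their support condition each imply $m(D)>0$. Their Corollaries 6.4 and 6.5 follow. This includes weak local extinction, since $X_t(h)\le W_t$ when $\lambda\le0$.

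Theorem 5.1(ii) of [RSY] asserts that $W$ vanishes whenever $\lambda<0$ and (L) holds. For a counterexample, take $E=\{1,2\}$ with counting measure and no motion. Let $\pi$ exchange the two points, and let $a=2$, $c=1$, $b=0$, $\Pi^L=\Pi^{NL}=0$. All their assumptions hold, with $h=\hat h=2^{-1/2}$ and $\lambda=-1$, but $W_t\equiv\mu(h)$. Part 4 shows that a deterministic starting point is the only obstruction.

## 3. Standard tools

Besides the existence of $X$ and $\mathbb N_x$, we use the following general facts.

**Linear equations.** Let $A_t$ be signed kernels of locally bounded total variation. By Gronwall's lemma, the equation $u=Sf+S*(Au+p)$ has at most one locally bounded solution.

For bounded $f$ and locally bounded $\beta,p$, the solution of $u=Sf+S*(p-\beta u)$ is given by the Feynman–Kac formula
$$
u_t(x)=\Pi_x\Big[e^{-\int_0^t\beta_{t-r}(\xi_r)dr}f(\xi_t)+\int_0^te^{-\int_0^s\beta_{t-r}(\xi_r)dr}p_{t-s}(\xi_s)\,ds\Big].\tag{4}
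$$
To check this, insert $e^{-\int_0^s\beta}=1-\int_0^s\beta_{t-r}(\xi_r)e^{-\int_r^s\beta}dr$ and use the Markov property at $r$.

**First moments** [Li, Proposition 2.27]. We have $\mathbf P_\mu X_t(f)=\mu(M_tf)$, and $Mf$ is the locally bounded solution of
$$
u=Sf+S*Bu.\tag{5}
$$

**Dirichlet forms.** If $\kappa$ is a Kato measure, then $\mathcal F\subset L^2(\kappa)$ [SV, Theorem 3.1]. Since $m((\gamma\pi h)^2)\le\|\gamma\|_\infty\kappa(h^2)$, it follows that
$$
\gamma\pi h\in L^2(m),\qquad Bf\in L^2(m)\quad\text{whenever }|f|\le Ch.\tag{6}
$$
For bounded $f\in L^2(m)$ and $\alpha>0$, the function $G_\alpha f=\int_0^\infty e^{-\alpha t}S_tf\,dt$ is a quasi-continuous element of $\mathcal F$ [FOT, Theorem 4.2.3]. It satisfies $\mathcal E(G_\alpha f,v)=(f-\alpha G_\alpha f,v)$ for $v\in\mathcal F$.

**Transforms** [Sh, §62]. A right-continuous multiplicative functional $H\ge0$ with $\Pi_xH_t\le1$ defines a right process. Its law up to time $t$, on survival, has density $H_t$.

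## 4. Proof of Theorem A

**Lemma 1.** *We have $M_th=e^{\lambda t}h$ and $\Pi_xH_t\le1$. Hence $W_t$ is a martingale and $\Pi^h_x$ is well defined.*

*Proof.* By (A2) and (6), $h$ lies in the domain of the $L^2$-generator of $S$, which maps it to $\lambda h-Bh$. Thus, $m$-a.e.,
$$
h=S_th+\int_0^tS_s(Bh-\lambda h)\,ds.\tag{7}
$$
Apply $S_\varepsilon$, which has a density, and let $\varepsilon\downarrow0$. Since $h$ is bounded and continuous, (7) holds everywhere. Formula (4) with $\beta=\lambda$ and $p=Bh$ now says that $e^{\lambda t}h$ solves (5).

By (7), $h(\xi_t)-\int_0^t((\lambda+a-q)h)(\xi_s)\,ds$ is a martingale. By the product rule, so is $H$ stopped when $\int q(\xi_s)ds$ reaches $n$. This integral is finite before $\zeta$, because $q$ is bounded on compact sets. Fatou's lemma gives $\Pi_xH_t\le1$. ∎

Fix $0=t_0<t_1<\dots<t_n$, bounded functions $f_0,\dots,f_n\ge0$, and $0\le g\le1$. For a path $\omega$ and $t\ge0$, put
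$$
F_t(\omega)=\sum_{t_i\le t}\omega_{t-t_i}(f_i).
$$
Laplace functionals determine finite-dimensional laws, so it suffices to prove (3) for $\Phi=e^{-F_t}$.

**Step 1: the size-biased process.** For $t_i\le t<t_{i+1}$, with $t_{n+1}=\infty$, we have $F_t(\omega)=F_{t_i}(\omega_{t-t_i+\cdot})$. So the Markov property gives $\mathbf P_\mu e^{-F_t}=e^{-\mu(v_t)}$, where $v$ starts from $f_0$, follows the flow $V$, and jumps by $f_i$ at time $t_i$. By (1),
$$
v_t=\sum_{t_i\le t}S_{t-t_i}f_i-(S*\psi(v))_t.\tag{8}
$$
Replace $f_0$ by $f_0+\varepsilon gh$ and differentiate at $\varepsilon=0+$. The derivative of $v_t(x)$ is
$$
w_t(x)=e^{v_t(x)}\,\mathbf P_{\delta_x}[e^{-F_t}X_t(gh)],
$$
which is locally bounded. By Jensen's inequality, the difference quotients lie between $0$ and $w_t$. Also, $\psi$ is Lipschitz on bounded sets. Dominated convergence therefore gives
$$
\mathbf P_\mu[e^{-F_t}X_t(gh)]=e^{-\mu(v_t)}\mu(w_t)\tag{9}
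$$
and
$$
w=S(gh)+S*\big(j\,\pi w-(a+k)w\big).\tag{10}
$$
Here $k$ and $j$ are the locally bounded functions
$$
k_t=2bv_t+\int\theta(1-e^{-\theta v_t})\,\Pi^L(d\theta),\qquad j_t=c+\int\theta e^{-\theta\pi v_t}\,\Pi^{NL}(d\theta).
$$

**Step 2: the spine.** We show that (10) is also solved by the locally bounded function
$$
\tilde w_t(x)=e^{\lambda t}h(x)\,\mathbb P_x[e^{-F_t(I)}g(Y_t)].
$$
An immigrant $\omega$ born at time $s\le t$ contributes $F_{t-s}(\omega)$ to $F_t(I)$. For $x\in E_0$ and $t_i<t<t_{i+1}$, the Markov property of $\mathbb N_x$ at time $t-t_i$ gives
$$
\mathbb N_x(1-e^{-F_t})=V_{t-t_i}v_{t_i}(x)=v_t(x).
$$
Hence, by (A0), for $t\notin\{t_0,\dots,t_n\}$,
$$
\mathbb K_x(1-e^{-F_t})=k_t(x),\qquad \gamma(x)\,\mathbb J_x(e^{-F_t})=j_t(x).\tag{11}
$$

Split at the first revival. Given the $\Pi^h$-path, Campbell's formula and (11) show that having no revival by time $s$, together with the Poisson immigration up to $s$, contributes the factor
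$$
Z_s=\exp\Big(-\int_0^s(q+k_{t-r})(\xi_r)\,dr\Big).
$$
A revival occurs at rate $q$. Its immigrant contributes $j_{t-s}/\gamma$, and the system then starts afresh from the revival point. Since $\xi_{s-}=\xi_s$ for almost every $s$,
$$
\frac{\tilde w_t(x)}{e^{\lambda t}h(x)}=\Pi^h_x\Big[Z_t\,g(\xi_t)+\int_0^tZ_s\Big(q\cdot\frac{j_{t-s}}{\gamma}\cdot\frac{\pi\tilde w_{t-s}}{e^{\lambda(t-s)}\pi h}\Big)(\xi_s)\,ds\Big].
$$
The integrand is read as $0$ where $\gamma=0$. Insert the density (2) and use $qh=\gamma\pi h$. Both $q$ and $\lambda$ cancel, leaving
$$
\tilde w_t(x)=\Pi_x\Big[e^{-\int_0^t(a+k_{t-r})(\xi_r)dr}(gh)(\xi_t)+\int_0^te^{-\int_0^s(a+k_{t-r})(\xi_r)dr}(j\,\pi\tilde w)_{t-s}(\xi_s)\,ds\Big].
$$
By (4), $\tilde w$ solves (10). By uniqueness, $\tilde w=w$.

**Conclusion.** Independence and (9) give
$$
\mathbb P_\mu[e^{-F_t(\Gamma)}g(Y_t)]=e^{-\mu(v_t)}\frac{e^{-\lambda t}\mu(\tilde w_t)}{\mu(h)}=\frac{e^{-\lambda t}}{\mu(h)}\mathbf P_\mu[e^{-F_t}X_t(gh)].
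$$
Take $g=1_E$, $n=0$ and $f_0=\varepsilon\downarrow0$. The right side tends to $1$, so almost surely the spine is alive at time $t$ and $\Gamma_t$ is finite. This proves (3), and the case $g=1_E$ is the equality of laws.

Finally, $(X,\mathbf Q_\mu)$ is Markov, being a Doob transform of $(X,\mathbf P_\mu)$. The process $\Gamma$ has the same law, so it is Markov too. ∎

## 5. Proof of Theorem B

### 5.1 A scalar identity

**Lemma 2.** *For $t>0$, we have $M_t(x,\cdot)\ll m$ and $\nu M_t=e^{\lambda t}\nu$.*

*Proof.* If $m(N)=0$, then $u=M1_N$ satisfies $u_t=(S*Bu)_t$ for $t>0$. By Gronwall's lemma, $u_t=0$ for $t>0$.

Let $0\le f\le Ch$ and $\alpha>\lambda\vee0$. Put $u=\int_0^\infty e^{-\alpha t}M_tf\,dt$, so that $u\le Ch/(\alpha-\lambda)$. By (5), $u=G_\alpha(f+Bu)$. By (6) and (A2),
$$
\nu(f+Bu-\alpha u)=\mathcal E(u,\hat h)=\nu(Bu-\lambda u).
$$
Thus $\nu(f)=(\alpha-\lambda)\nu(u)$. Apply this to $M_sf$. The function $y(s)=e^{-\alpha s}\nu(M_sf)$ then satisfies $y(s)=(\alpha-\lambda)\int_s^\infty y(t)\,dt$. Hence $\nu(M_sf)=e^{\lambda s}\nu(f)$. Monotone convergence extends this to all $f\ge0$. ∎

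Variation of constants (cf. [Li, Theorem 2.23]) gives
$$
V_tf=M_tf-\int_0^tM_{t-s}R(V_sf)\,ds.\tag{12}
$$
Indeed, both sides solve $u=Sf+S*(Bu-R(Vf))$. In particular $V_tf\le M_tf$. Integrating (12) against $\nu$ gives, for $0\le f\le Ch$,
$$
\boxed{\ \nu(f)=e^{-\lambda t}\nu(V_tf)+\int_0^te^{-\lambda s}\,\nu\big(R(V_sf)\big)\,ds.\ }\tag{13}
$$

We will compare the integrand with
$$
J(z):=\nu(R(zh))=\nu(bh^2)z^2+\int\ell(zy)\,\Lambda(dy).
$$
By (6), $\int(y\wedge y^2)\Lambda(dy)\le C\nu(h)+\nu(\gamma\pi h)<\infty$, so $J$ is finite. Since $\ell(y)\asymp y^2/(1+y)$,
$$
\int_0^1\ell(zy)\frac{dz}{z^2}\asymp y\log(1+y).
$$
Also $0\le y\log(1+y)-y\log^+y\le y\wedge y^2$. Therefore
$$
\text{(L)}\iff\int_{0+}J(z)\frac{dz}{z^2}<\infty.\tag{14}
$$

For $z>0$, put
$$
u_z(x)=-\log\mathbf P_{\delta_x}e^{-zW}=\lim_{t\to\infty}V_t(ze^{-\lambda t}h)(x),\qquad \bar u(x)=\mathbf P_{\delta_x}W.
$$
The functions under the limit are at most $zh$. Hence $u_z\le zh$ and $\mathbf P_\mu e^{-zW}=e^{-\mu(u_z)}$. The map $z\mapsto u_z$ is concave, so $u_z/z\uparrow\bar u\le h$ as $z\downarrow0$. It follows that $\mathbf P_\mu W=\mu(\bar u)$. The Markov property gives
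$$
V_tu_z=u_{ze^{\lambda t}},\qquad M_t\bar u=e^{\lambda t}\bar u.\tag{15}
$$
Under (A4), letting $t\to\infty$ in the last identity gives
$$
\bar u=\nu(\bar u)\,h.\tag{16}
$$

### 5.2 Proof of part 1

Take $f=ze^{-\lambda t}h$ in (13), and use $V_sf\le ze^{-\lambda(t-s)}h$. This gives
$$
z-\nu(V_tf)\le\int_0^te^{\lambda r}J(ze^{-\lambda r})\,dr\le\frac z\lambda\int_0^zJ(y)\frac{dy}{y^2}.
$$
Let $t\to\infty$, divide by $z$, and let $z\downarrow0$. By (14), $\nu(\bar u)\ge1=\nu(h)$. So $\bar u=h$ almost everywhere, and then everywhere by (15) and Lemma 2. Thus $\mathbf P_\mu W=\mu(h)$, and Scheffé's lemma gives convergence in $L^1$. ∎

### 5.3 Proof of part 2

Suppose that $W$ does not vanish, so that $\nu(\bar u)>0$ by (16). We prove (L).

Take $f=u_z$ and $t=\lambda^{-1}\log(1/z)$ in (13), and substitute $y=ze^{\lambda s}$. Use (15) and $\nu(u_z)\le z$, and let $z\downarrow0$. We obtain
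$$
\int_0^1\nu(R(u_y))\frac{dy}{y^2}\le\lambda.
$$
By (14) and the monotonicity of $R$, it is enough to find $\varepsilon>0$ with $u_y\ge\varepsilon yh$ for all small $y$.

Fix a large $t$ with $\varepsilon_t\le1$. There is $\delta>0$ such that, for all $0\le f\le h$,
$$
\delta S_tf\le V_tf\le2e^{\lambda t}\nu(f)h,\qquad S_th\ge\delta h.\tag{17}
$$
These three bounds are justified as follows.

- The non-local part of $\psi$ is non-positive, so $\psi(V_sf)\le CV_sf$ for $s\le t$, with $C$ independent of $f$. Apply (4) to (1), with $\beta=C$ and $p=CVf-\psi(Vf)\ge0$.
- The upper bound is $V_tf\le M_tf$ combined with (A4).
- By (A3), $Bh-\lambda h\le Ch$. Apply (4) to (7), with $\beta=-C$ and $p=Bh-\lambda h-Ch\le0$.

Let $\Delta_z=\bar u-u_z/z$. Then $0\le\Delta_z\le h$, and $\nu(\Delta_z)\to0$ as $z\downarrow0$. For $z\le1$, (15)–(17) give
$$
u_{ze^{\lambda t}}\ge\delta S_tu_z=z\big(\delta S_t\bar u-\delta S_t\Delta_z\big)\ge z\big(\delta^2\nu(\bar u)-2e^{\lambda t}\nu(\Delta_z)\big)h.
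$$
For small $z$ this is the required bound. ∎

### 5.4 Proof of parts 3 and 4

Let $\lambda\le0$. By (15) and concavity, $V_su_1=u_{e^{\lambda s}}\ge e^{\lambda s}u_1$. So in (13) with $f=u_1$ and $t=1$, the integral must vanish. Hence $R(e^\lambda u_1)=0$ almost everywhere.

Let $G=\{u_1>0\}=\{\bar u>0\}$. By the form of $R$,
$$
R(f)=0\ \text{ a.e., for every bounded }f\ge0\text{ vanishing off }G.\tag{18}
$$
Suppose that $W$ does not vanish, that is, $G\ne\emptyset$. Under (A4), (16) gives $G=E$. Then (18) gives $m(D)=0$, which proves part 3.

Without (A4), we still have $m(G)>0$ and $M_t1_G=0$ off $G$, by (15) and Lemma 2. If $f$ vanishes off $G$, then so does $V_sf\le M_sf$. For such $f$, (12), (18) and Lemma 2 give $V_tf=M_tf$ everywhere.

Next, $e^{-\lambda t}M_t(h1_G)\le h1_G$, and the two sides have the same $\nu$-integral. So we can choose $x\in G$ at which equality holds for all rational $t>0$. For these $t$ we have $M_t(h1_{G^c})(x)=0$, so $X_t$ is carried by $G$ under $\mathbf P_{\delta_x}$. Thus, for every bounded $f\ge0$,
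$$
V_tf(x)=V_t(f1_G)(x)=M_t(f1_G)(x)=M_tf(x).
$$
This says that $X_t=M_t(x,\cdot)$ almost surely. By right-continuity, $X$ is deterministic under $\mathbf P_{\delta_x}$.

Conversely, if $X$ is deterministic under $\mathbf P_{\delta_x}$, then $W=h(x)>0$. ∎

## 6. Two extensions of Theorem A

Neither extension is needed above.

**Hypothesis (A0) can be dropped.** It is known to be automatic for superdiffusions with local branching [CRY]. We used it only in (11), which is needed only at almost every time along the path. So it suffices to show that $\xi$ spends zero time in $\{b>0\}\setminus E_0$.

By concavity, $V_sn\ge nd_s$. Hence (12) gives
$$
n^2\int_0^tM_{t-s}(bd_s^2)\,ds\le nM_t1\quad\text{for all }n,
$$
so the integral is zero. Integrating over $t$ gives $\int_0^\infty M_r(b\rho)\,dr=0$, where $\rho=\int_0^\infty d_s^2\,ds$.

Since $V_{s+r}n\le V_s(n\|M_r1\|_\infty)$, we have $d_{s+r}\le\|M_r1\|_\infty d_s$. Therefore $\rho>0$ off $E_0$. Finally, $S_r\le e^{\|a\|_\infty r}M_r$ by (4) and (5), and the claim follows.

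**General non-local kernels** (cf. [RSY, Remark 4.8] and [CKM]). Let the non-local part of $\psi$ be
$$
-\eta f(x)-\int(1-e^{-\sigma(f)})\,N(x,d\sigma),
$$
where $\sigma$ ranges over finite measures, and $\eta$ and $\sigma(1)N(x,d\sigma)$ are bounded kernels. Put
$$
K(x;dy,d\sigma)=\eta(x,dy)\delta_0(d\sigma)+\sigma(dy)N(x,d\sigma),
$$
and replace $\gamma\pi$ by the $y$-marginal of $K$.

At a revival from $x$, draw $(y,\sigma)$ with law proportional to $h(y)K(x;dy,d\sigma)$. Move the spine to $y$ and let a $\mathbf P_\sigma$-path immigrate. In both steps of Section 4, the term $j_t\,\pi w_t(x)$ becomes
$$
\int w_t(y)e^{-\sigma(v_t)}K(x;dy,d\sigma).
$$
Nothing else changes, so (3) holds in this setting too.
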